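\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hpc}{Conjecture $\mathrm{HPC}_d$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}

\title{Statistical and Computational Limits of Estimating\\ Permuted Monge Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

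\begin{abstract}
Monge arrays are the multiway counterparts of Monge matrices. We study the estimation of a noisy Monge array of order $d$ whose axes have been shuffled by unknown permutations. For every $d$ and every signal-to-noise ratio, we determine the minimax rate for cubic arrays and the best rate attainable in polynomial time. The computational lower bound assumes the hypergraphic planted clique conjecture, and all other results are unconditional. At constant signal-to-noise ratio, the two rates differ at exactly one order: for a three-way array with $N$ entries, the minimax rate is $N^{-4/7}$ and the optimal polynomial-time rate is $N^{-1/2}$. For weaker signals, a gap opens at every order $d\ge3$, in a window that we identify. One estimator attains the optimal polynomial-time rate in all regimes. It returns a permuted Monge array, adapts to the size of the signal, and tolerates dependent sub-Gaussian noise.
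\end{abstract}

\section{Introduction}

Let $\Delta_j$ denote the forward difference along axis $j$. An array $\theta\in\R^{n_1\times\dots\times n_d}$ is \emph{anti-Monge}, or \emph{supermodular}, if
\begin{equation}\label{eq:def}
\Delta_j\Delta_k\theta\ge0\qquad\text{for all } j\ne k,
\end{equation}
and \emph{Monge} if $-\theta$ is anti-Monge. For Monge costs, the multidimensional transportation problem is solved by a greedy rule~\cite{BBPP,BKR}, and the same condition yields monotone solutions in multi-marginal optimal transport~\cite{Car}. To exploit the property one must know the right order of the labels on each axis. An array is \emph{pre-anti-Monge} if~\eqref{eq:def} holds after each axis is permuted. Without noise, suitable permutations can be found in polynomial time~\cite{Rud}.

H\"utter, Mao, Rigollet and Robeva~\cite{HMRR} began the study of this structure under noise, in the case $d=2$. For an $n\times n$ matrix with unit variation and unit noise, they showed that the minimax mean squared error is $n^{-1}$ up to logarithms. Their efficient estimators attain $n^{-1/2}$, or $n^{-3/4}$ if the output need not be pre-anti-Monge. This raises the question of what it costs an efficient algorithm not to know the permutations. We answer it for arrays of every order.

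\subsection{Geometric interpretation and hidden corners}\label{sec:geometry}

Condition~\eqref{eq:def} says that the difference between two parallel slices is a monotone function. Centered monotone functions form a narrow cone: a single direction has correlation at least $1/\mathrm{polylog}(n)$ with all of them (Lemma~\ref{lem:mono}). The slices therefore lie on a curve that one linear score parametrizes with small distortion. The difficulty is that the score for one axis depends on the unknown orders of the other axes.

The following heuristic predicts the answer. Let $\theta$ equal $V$ on a corner occupying a fraction $p$ of each axis and $0$ elsewhere, where $V$ is at most the noise level. Subtracting a function of one coordinate preserves~\eqref{eq:def}, so the slice means can be erased. The centered two-way marginals have root mean square about $Vp^{d-1}$. They reveal the corner when this exceeds the normalized operator norm $\tau$ of their noise. The largest corner that stays hidden thus has mean square
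\[
Vp^{d-1}\cdot Vp=V^{\frac{d-2}{d-1}}\tau^{\frac d{d-1}}.
\]
This equals the statistical cost $\tau^2$ of the permutations when $d=2$, and exceeds it when $d\ge3$ and $V>\tau$. We prove that efficient algorithms must pay this cost, and that no anti-Monge array forces them to pay more.

\subsection{Our contribution}

Our main result consists of an efficient estimator (Theorem~\ref{thm:efficient}) and a matching computational lower bound (Theorem~\ref{thm:hard}). To locate the resulting gap we also derive the minimax rates (Theorems~\ref{thm:lower} and~\ref{thm:minimax}). For a cubic array with $N$ entries, unit variation and unit noise, the mean squared errors are as follows, up to factors $N^{o(1)}$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
 & $d=2$ & $d=3$ & $d=4$ & $d\ge5$\\ \hline
minimax & $N^{-1/2}$ & $N^{-4/7}$ & $N^{-1/2}$ & $N^{-3/(d+2)}$\\
polynomial time & $N^{-1/2}$ & $N^{-1/2}$ & $N^{-1/2}$ & $N^{-3/(d+2)}$
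\end{tabular}
\end{center}
Corollary~\ref{cor:window} gives the picture at all signal strengths. For $d=2$, the estimator attains the minimax rate of~\cite{HMRR} up to logarithms, for matrices of any shape.

The estimator first orders each axis from the two-way marginals, by a perceptron that searches for a good score. It then refines these orders once, using three-way marginals. One refinement suffices for every $d$, although the refined scores are accurate only in $L^1$.

We do not optimize logarithmic factors, and the running time is a polynomial of large degree. Our lower bounds concern cubic arrays only. All proofs are in Section~\ref{sec:proofs}.

\subsection{Related work}

\subsubsection*{Latent permutation learning.}
Besides~\cite{HMRR}, the closest work is that of Pananjady and Samworth~\cite{PS} on permuted isotonic tensors. For bounded signals and unit noise, they attain the minimax rate efficiently at every order $d\ge3$, and they prove a computational barrier to adaptation. Slice sums are informative in their model, unlike in ours. Efficient algorithms for permuted isotonic and bivariate isotonic matrices are given in~\cite{MPW,LM,PCV}. Using a rough order of one axis to refine another is an idea from~\cite{MPW}. Our method does not address the computational gap for bivariate isotonic matrices, whose row differences do not lie in a narrow cone.

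\subsubsection*{Computational limits for tensors.}
The hypergraphic planted clique conjecture~\cite{ZX,LZ} has been used for low-rank tensors~\cite{ZX}, tensor clustering~\cite{LZ2} and latent variable tensors~\cite{LW}. Our reduction combines the Gaussianization of~\cite{MW,BBH} with a linear map followed by completion of the noise covariance, a device taken from~\cite{BB}.

\subsubsection*{Shape-constrained estimation.}
Fang, Guntuboyina and Sen~\cite{FGS} study entirely monotone arrays with known orders. That constraint also restricts the mixed differences of orders three to $d$, so for $d\ge3$ their class is much smaller than ours. Our denoising step is thresholding~\cite{DJ} in a tensor Haar basis~\cite{NvS}, analyzed by model selection~\cite{BM}.

\subsubsection*{Algorithmic tools.}
We use the perceptron mistake bound~\cite{Nov}, a spectral filter in the spirit of robust statistics~\cite{DKK}, and rank aggregation by linear assignment~\cite{DKNS}. The invariance of the monotone cone under a Gram matrix is the Perron--Frobenius property behind the noiseless spectral ordering described in~\cite{HMRR}.

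\medskip\noindent\textbf{Notation.}
The order $d\ge2$ is fixed, all $n_j\ge2$, and we put $n=\max_jn_j$ and $N=\prod_jn_j$. Constants $c,C$ depend only on $d$. We write $A\lesssim A'$ if $A\le CA'$, and $A\lessapprox A'$ if $A\le C(\log n)^CA'$. For functions on a finite set, $\avg$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ refer to the uniform \emph{probability} measure, and $\|\cdot\|=\|\cdot\|_2$. The unnormalized Euclidean, Frobenius and operator norms are $|\cdot|$, $|\cdot|_F$ and $|\cdot|_\op$. The marginals $g_k$ and $g_{kl}$ of an array $g$ are obtained by averaging over all other axes. An \emph{order} is a tuple $\pi=(\pi_1,\dots,\pi_d)$ of permutations, and $(\theta\circ\pi)(x)=\theta(\pi_1(x_1),\dots,\pi_d(x_d))$. Algorithms may be randomized. As usual we ignore rounding errors in linear algebra, convex programming and sampling; see~\cite{MW} for discretization.

\section{Anti-Monge array estimation}\label{sec:known}

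Let $\cM$ be the cone defined by~\eqref{eq:def}. It contains the space $\cA$ of \emph{additive} arrays $\sum_jf_j(x_j)$. Write $\theta^{j,x}$ for the slice of $\theta$ on which the $j$th coordinate equals $x$. For $\theta\in\cM$ and $x<x'$, the array $\theta^{j,x'}-\theta^{j,x}$ is nondecreasing in every coordinate. Define the variation
\[
V(\theta)=\max_{j}\ \operatorname{range}\big(\theta^{j,n_j}-\theta^{j,1}\big),\qquad \cM_V=\{\theta\in\cM:V(\theta)\le V\},
\]
where the range is the maximum minus the minimum and $V>0$. Adding an element of $\cA$ does not change $V(\theta)$. For $d=2$ this is the variation used in~\cite{HMRR}.

We observe $Y=\theta^*+\eps$. As in~\cite{HMRR}, the noise is sub-Gaussian with a known variance proxy $\sigma^2$:
\begin{equation}\label{eq:subg}
\E\exp\Big(\sum_xf(x)\eps(x)\Big)\le\exp\Big(\frac{\sigma^2}2\sum_xf(x)^2\Big)\quad\text{for all arrays }f.
\end{equation}
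Its entries may be dependent. By the \emph{cubic Gaussian model} we mean the case where all $n_j=n$ and $\eps$ has independent $\cN(0,\sigma^2)$ entries. Put $s=\sigma^2/N$ and
\begin{equation}\label{eq:rates}
\tau^2=sn,\qquad
\psi=\begin{cases}
\sigma^2\wedge V^2(s/V^2)^{4/(d+4)}, & d\le4,\\[2pt]
\sigma^2\wedge V^2(s/V^2)^{3/(d+2)}\wedge V\sqrt s\,n^{(d-4)/2}, & d\ge5.
\end{cases}
\end{equation}

Split each axis recursively into halves whose sizes differ by at most one. An interval $I$ with halves $I^-,I^+$ gives a Haar function, the unit-norm multiple of $\bone_{I^+}/\#I^+-\bone_{I^-}/\#I^-$. Together with the constant, these form an orthonormal basis for the axis. Let $\cB$ be the tensor product of the $d$ bases.

\begin{proposition}\label{prop:haar}
Every $\theta\in\cM_V$ satisfies $\sum_{\varphi\in\cB}\big(\langle\theta,\varphi\rangle^2\wedge s\big)\lessapprox\tau^2+\psi$.
\end{proposition}

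Thresholding in $\cB$ therefore attains the rate $\tau^2+\psi$ when the orders are known. This rate cannot be improved.

\begin{theorem}\label{thm:lower}
In the cubic Gaussian model, $\inf_{\tilde\theta}\sup_{\theta^*\in\cM_V}\E\|\tilde\theta-\theta^*\|^2\gtrsim\tau^2+\psi$, where the infimum is over all estimators.
\end{theorem}

\section{Pre-anti-Monge array estimation}

We now suppose that $\theta^*$ belongs to $\bar\cM_V=\{\theta\circ\pi:\theta\in\cM_V,\ \pi\text{ an order}\}$. Fix an array $\theta\in\cM_V$ of which $\theta^*$ is a permuted copy. We measure the quality of an order $\pi$ by
\[
e(\pi)=\min_{\alpha\in\cA}\|\theta^*\circ\pi-\theta-\alpha\|.
\]
The data need not single out an order with small $e(\pi)$. For instance, reversing all axes preserves $\cM_V$. We therefore work with lists of orders.

\subsection{Minimax rates}

Let $\lambda=C_0s\log n$ for a large constant $C_0$. For an order $\pi$ and an array $u$, let $k_\pi(u)$ be the number of nonzero coefficients of $u\circ\pi$ in $\cB$. Let $u_\pi$ minimize $\|Y-u\|^2+\lambda k_\pi(u)$; it is computed by hard thresholding. Let $\hat\theta_\pi$ be the projection of $u_\pi$ onto the convex cone $\{u:u\circ\pi\in\cM\}$. Given a list $\cL$ of orders, define $\hat\theta_\cL=\hat\theta_{\hat\pi}$, where
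\begin{equation}\label{eq:select}
\hat\pi\in\operatorname*{argmin}_{\pi\in\cL}\ \|Y-u_\pi\|^2+\lambda k_\pi(u_\pi)+\|u_\pi-\hat\theta_\pi\|^2 .
\end{equation}
This estimator is pre-anti-Monge, does not use $V$, and is computable in time polynomial in $N$ and $\#\cL$.

\begin{theorem}\label{thm:minimax}
For every $\theta^*\in\bar\cM_V$ and every nonempty list $\cL$, possibly depending on $Y$,
\[
\E\|\hat\theta_\cL-\theta^*\|^2\lessapprox\tau^2+\psi+\E\min_{\pi\in\cL}e(\pi)^2 .
\]
\end{theorem}

If $\cL$ contains all orders, the last term vanishes. By Theorem~\ref{thm:lower}, the minimax rate over $\bar\cM_V$ in the cubic Gaussian model is then $\tau^2+\psi$, up to logarithms.

\subsection{Efficient estimation via cone sorting}

It remains to construct a short list containing a good order. We begin with a general seriation problem. Call a closed convex cone $\cK\subset\R^q$ \emph{$L$-narrow} if there is a vector $w^*$ with $|w^*|^2\le L$ such that
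\begin{equation}\label{eq:narrow}
z\cdot z'\ge0\quad\text{and}\quad w^*\cdot z\ge|z|\qquad\text{for all }z,z'\in\cK.
\end{equation}
Algorithm~\ref{alg:cone} orders noisy points whose increments lie in such a cone, without knowing $\cK$ or $w^*$. It maintains a score vector $w$ and looks for pairs that are close in score but far apart in space. Such pairs supply a direction near $\cK\cup(-\cK)$ that $w$ has missed. A subscript $S$ denotes restriction to a set of rows.

\begin{algorithm}[H]
\caption{\textsf{Cone Sorting}}\label{alg:cone}
The input is a matrix $\hat X$ with rows $\hat x_1,\dots,\hat x_m$, a number $t>0$ and an integer $L\ge1$. Set $w=0$, $B=10^6L^3$ and $t'=5\sqrt L\,t$. Repeat the following at most $12L+1$ times.
\begin{enumerate}
\item Let $v=\hat Xw$. For each width $h=2^kt/\sqrt m$ with $0\le k\le10L$ and each offset $o\in\{0,h/2\}$, partition $[m]$ into bins according to $\lfloor(v_i-o)/h\rfloor$. For each bin, of size $b$ say, and each unordered pair $\{i,i'\}$ in it, append to a new matrix $\hat R$ the row $\hat R_r=(\hat x_i-\hat x_{i'})/\sqrt b$, and set $\ell_r=h/\sqrt b$.
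\item Start with the set $S$ of all rows of $\hat R$, and perform up to $6L$ rounds. In each round, obtain $Z$ by soft-thresholding the singular values of $\hat R_S$ at $t'$. If $|Z|_\op\ge4|\ell_S|+Bt'$, go to Step~3. Otherwise replace $S$ by $\{r\in S:|Z_r|>16\sqrt L\,\ell_r\}$. If all rounds are completed, stop and return a permutation $\pi$ with $v_{\pi(1)}\le\dots\le v_{\pi(m)}$.
\item Draw a row of $ZZ^\top Z$ with probability proportional to its squared norm. Rescale it to unit length, multiply it by a uniform random sign, and add it to $w$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:cone}
Let the rows $x_1,\dots,x_m$ of $X$ satisfy $x_{i+1}-x_i\in\cK$ for an $L$-narrow cone $\cK$. Suppose that $m\le2^L$, $|X|_\op\le2^Lt$ and $|\hat X-X|_\op\le t$. With probability at least $4^{-12L-1}$, and however ties are broken, Algorithm~\ref{alg:cone} returns a permutation $\pi$ such that
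\[
|X_\pi-X|_F\lesssim L^4t,
\]
where $X_\pi$ has rows $x_{\pi(1)},\dots,x_{\pi(m)}$.
\end{proposition}

The algorithm makes no use of the order in which the rows are presented. It turns an error bound in operator norm into one in Frobenius norm, and for $L\asymp\log n$ polynomially many repetitions suffice.

For the refinement we need three scores. On an axis with $m$ points, let
\[
p_+(x)=\frac{m+1-x}m,\quad p_-(x)=\frac xm,\quad p=p_+\wedge p_-,\quad \omega(x)=\frac{\operatorname{sign}(x-\frac{m+1}2)}{\sqrt{p(x)}}.
\]
On a pair of axes, let $\Omega(x,y)=(p_+(x)p_+(y))^{-1/2}-(p_-(x)p_-(y))^{-1/2}$. Both weights are nondecreasing and have mean zero. Since $\avg(1/p)\lesssim\log n$, we have $\|\omega\|^2\lesssim\log n$ and $\|\Omega\|\lesssim\log n$. For an array $g(y)$, define
\begin{equation}\label{eq:scores}
a(g)=\sum_l\langle g,\omega(y_l)\rangle,\qquad b(g)=\sum_{k<l}\langle g,\Omega(y_k,y_l)\rangle,\qquad r(g)=g(\mathrm{top})-g(\mathrm{bottom}),
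\end{equation}
where top and bottom are the largest and smallest indices. These functionals are linear and vanish on constants. Below, $f^\uparrow$ is the nondecreasing rearrangement of $f$, and $\rho=C_1\sigma\sqrt{\log n}$ for a large constant $C_1$.

\begin{algorithm}[H]
\caption{\textsf{List of Orders}}\label{alg:main}
\begin{enumerate}
\item For each axis $j$, doubly center the marginals $Y_{jl}$, $l\ne j$, to obtain $\bar Y_{jl}$. Let $\hat X$ have rows $n_j^{-1/2}(\bar Y_{jl}(x,\cdot))_{l\ne j}$, viewed in the Euclidean space $\bigoplus_{l\ne j}L^2([n_l])$. Run Algorithm~\ref{alg:cone} independently $4^{12L+1}L$ times, with $t=C_1\tau$ and $L=\lceil C_1\log n\rceil$. Let $\cL_j$ contain the outputs and one arbitrary permutation.
\item For each $\pi^0\in\cL_1\times\dots\times\cL_d$ and each guess of the first and last label on every axis, add the following order $\pi$ to $\cL$.
\begin{enumerate}
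\item Compute $\hat a_j(x)$ and $\hat b_j(x)$ by applying $a$ and $b$ to the slice $Y^{j,x}$, with its axes reordered by $\pi^0$. Compute $\hat r_j(x)=r(Y^{j,x})$ using the guessed labels.
\item Let $\pi_j$ solve the linear assignment problem
\[
\text{minimize }\ \|\hat a_j\circ\pi_j-\hat a_j^\uparrow\|^2+\tau\|\hat b_j\circ\pi_j-\hat b_j^\uparrow\|_1\quad\text{subject to}\quad\|\hat r_j\circ\pi_j-\hat r_j^\uparrow\|_\infty\le\rho .
\]
\end{enumerate}
\end{enumerate}
\end{algorithm}

Sorting $\hat r_j$ is always feasible in Step 2(b). The running time is polynomial in $n$, and the accuracy is governed by the quantity predicted in Section~\ref{sec:geometry},
\begin{equation}\label{eq:chi}
\chi=(V\wedge\sigma)^{\frac{d-2}{d-1}}\,\tau^{\frac d{d-1}} .
\end{equation}

\begin{theorem}\label{thm:efficient}
Let $\theta^*\in\bar\cM_V$, let the noise satisfy~\eqref{eq:subg}, and let $\cL$ be the output of Algorithm~\ref{alg:main}. If $V\le\sigma N$, then $\min_{\pi\in\cL}e(\pi)^2\lessapprox\chi$ with probability at least $1-N^{-2}$. For every $V$, the polynomial-time estimator $\hat\theta_\cL$ satisfies
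\[
\E\|\hat\theta_\cL-\theta^*\|^2\lessapprox\tau^2+\psi+\chi .
\]
\end{theorem}

For $d=2$ and $n_1\ge n_2$, the right side is of order $\big[\sigma^2/n_2+(\sigma^2V/(n_1n_2))^{2/3}\big]\wedge\sigma^2$. This matches the lower bound in Theorem~2 of~\cite{HMRR}.

\subsection{Computational lower bound}

Let $G_d(m)$ be the random $d$-uniform hypergraph on $m$ vertices in which each hyperedge is present independently with probability $1/2$. Let $G_d(m,k)$ be obtained by adding all hyperedges within $k$ uniformly chosen vertices. We use the following weak form of the hypergraphic planted clique conjecture~\cite[Conjecture~1]{LZ}.

\begin{hpc}
If $k\le m^{1/2-\delta}$ for some fixed $\delta>0$, then for every polynomial-time test between $G_d(m)$ and $G_d(m,k)$, the sum of the two error probabilities has positive lower limit as $m\to\infty$.
\end{hpc}

\begin{theorem}\label{thm:hard}
Let $d\ge3$ and assume $\mathrm{HPC}_d$. Consider the cubic Gaussian model, where $V$ and $\sigma$ are polynomial-time computable functions of $n$. For every polynomial-time estimator $\tilde\theta$, every $\delta>0$ and all sufficiently large $n$,
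\[
\sup_{\theta^*\in\bar\cM_V}\E\|\tilde\theta-\theta^*\|^2\ge n^{-\delta}\chi .
\]
\end{theorem}

Here $\tilde\theta$ may know $V$ and need not be pre-anti-Monge.

\begin{corollary}\label{cor:window}
Under the assumptions of Theorem~\ref{thm:hard}, the optimal polynomial-time rate is $\tau^2+\psi+\chi$, up to a factor $n^{o(1)}$. If $NV^2/\sigma^2=n^\gamma$ with $\gamma$ fixed, it exceeds the minimax rate by a power of $n$ if and only if
\[
1<\gamma<\gamma_d,\qquad\text{where}\quad\gamma_3=\frac72\quad\text{and}\quad\gamma_d=\frac{d(d+2)}{d^2-4d+6}\ \text{ for }d\ge4 .
\]
\end{corollary}

Constant signal-to-noise ratio corresponds to $\gamma=d$, which lies in the window only for $d=3$. For $d=2$ there is no polynomial gap at any $\gamma$, because $\chi=\tau^2$.

\section{Proofs}\label{sec:proofs}

The standard facts (F1)--(F5) used below are stated in Appendix~\ref{sec:existing}.

\subsection{A structural lemma}

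\begin{lemma}\label{lem:mono}
Let $g$ be a nondecreasing array of mean zero on at most $d-1$ of the axes. Every term of $a=a(g)$ and $b=b(g)$ is nonnegative, and the following hold.
\begin{enumerate}
\item[(i)] For $k\ne l$, we have $\|g_l\|\le\langle g,\omega(y_l)\rangle$, $\|g\|_1\le a$ and $\|g_{kl}\|\le b+4a$.
\item[(ii)] With $P(y)=\prod_ip(y_i)$, we have for all $y$ and $k\ne l$
\[
P(y)|g(y)|\lesssim a\sqrt{p(y_l)},\qquad P(y)|g(y)|\lesssim(a+b)\sqrt{p(y_k)p(y_l)} .
\]
\item[(iii)] If $g$ has $d-1\ge2$ axes and range at most $U$, then for every $\delta>0$,
\[
\|g\|^2\lessapprox\delta^{2-d}a^2+\delta U(a+b).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Nonnegativity follows from Harris's inequality (F1).

(i) Let $f$ be nondecreasing on one axis, with median $\mu$. Then $\langle f,\omega\rangle=\avg(|f-\mu|/\sqrt p)$. Keeping only $x$ and the points beyond it on the same side of the center gives $\langle f,\omega\rangle\ge\sqrt{p(x)}\,|f(x)-\mu|$. Hence
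\[
\|f-\avg f\|^2\le\|f-\mu\|^2\le\max\big(\sqrt p\,|f-\mu|\big)\cdot\avg\big(|f-\mu|/\sqrt p\big)\le\langle f,\omega\rangle^2 .
\]
Taking $f=g_l$ proves the first claim. Let $E_l$ average over axis $l$. Applying the display to each line in direction $l$ gives $\|g-E_lg\|_1\le\langle g,\omega(y_l)\rangle$. By telescoping, $\|g\|_1\le\sum_l\|g-E_lg\|_1\le a$.

Now let $f=g_{kl}=f^+-f^-$ and $W_\pm=(p_\pm(y_k)p_\pm(y_l))^{-1/2}$. Restricting to the upper quadrant at $y$ gives $\langle f^+,W_+\rangle\ge f^+(y)/W_+(y)$. As above, this implies $\langle f^+,W_+\rangle\ge\|f^+\|$. Since $\avg W_-\le4$, (F1) gives $\langle f^+,W_-\rangle\le4\|f^+\|_1$. The same bounds hold for $f^-$ with $W_+$ and $W_-$ exchanged. Thus $b\ge\langle f,W_+-W_-\rangle\ge\|f\|-4\|f\|_1\ge\|f\|-4a$.

(ii) By symmetry, suppose that $g(y)>0$. Let $T$ be $\{l\}$ or $\{k,l\}$. The set $Q=\{y':y'_i\ge y_i\text{ for }i\in T\}$ has measure $\nu=\prod_{i\in T}p_+(y_i)$. Since $g^-$ is nonincreasing, (F1) yields
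\[
g(y)\prod_ip_+(y_i)\le\langle g^+,\bone_Q\rangle=\langle g_T,\bone_Q\rangle+\langle g^-,\bone_Q\rangle\le\sqrt\nu\,\big(\|g_T\|+\|g\|_1\big).
\]
Solve for $g(y)$, and use (i) and $p_+\ge p$.

(iii) Fix $y$, and let $p_1\le\dots\le p_{d-1}$ be the numbers $p(y_i)$. If $p_2\ge\delta$, the first bound in (ii) gives $Pg^2\lesssim a^2/(p_2\cdots p_{d-1})\le\delta^{2-d}a^2$ at $y$. If $p_2<\delta$, the second bound and $|g|\le U$ give $Pg^2\lesssim\delta U(a+b)$. Divide by $P$ and use $\avg(1/P)\lesssim(\log n)^{d-1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:haar}}

At most $dn$ basis functions are nonconstant along fewer than two axes. They contribute at most $d\tau^2$. Group the others into $O(\log^dn)$ levels, according to which factors are constant and the depths of the remaining factors.

Fix a level. Put $\ell_j=2^{-k}$ if the $j$th factor is a Haar function of depth $k\ge0$, and $\ell_j=1$ if it is constant. Renumber the axes so that the nonconstant ones come first and $1/n\le\ell_1\le\dots\le\ell_d$. The level has at most $M=\prod_j\ell_j^{-1}$ elements. An interval of depth $k$ with at least two points has measure at most $2^{1-k}$. It follows that $|\langle\theta,\varphi\rangle|\le M^{-1/2}|\alpha_\varphi|$, where $\alpha_\varphi$ is computed from $\theta$ by taking the difference of the averages over $I_j^+$ and $I_j^-$ along each nonconstant axis, and the plain average along the others.

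In a two-dimensional section along axes $1$ and $2$, this double difference of averages lies between $0$ and the sum of $\Delta_1\Delta_2\theta$ over the unit squares inside $I_1\times I_2$. These sums total at most $V$ as $I_1,I_2$ vary. Consequently, for fixed $I_3,\dots,I_d$,
\begin{equation}\label{eq:section}
\sum_{I_1,I_2}|\alpha_\varphi|\lesssim V .
\end{equation}
Summing over the other intervals gives $\sum_\varphi|\langle\theta,\varphi\rangle|\lesssim V\ell_1\ell_2\sqrt M$. The contribution $\Sigma$ of the level therefore satisfies
\begin{equation}\label{eq:level}
\Sigma\lesssim sM\wedge V\ell_1\ell_2\sqrt{sM}.
\end{equation}
For $d\le4$, use $\ell_1\ell_2\le M^{-2/d}$ and take the geometric mean of these two bounds with weights $\frac{4-d}{d+4}$ and $\frac{2d}{d+4}$. This gives $\Sigma\lesssim V^2(s/V^2)^{4/(d+4)}$.

For $d\ge5$ we need one more estimate. If axis $3$ is nonconstant, then $|\alpha_\varphi|$ is at most a constant times the range of $\theta^{3,\max I_3}-\theta^{3,\min I_3}$. These ranges sum to at most $V$ over $I_3$. With~\eqref{eq:section}, this gives $\sum_\varphi\alpha_\varphi^2\lesssim V^2\prod_{j\ge4}\ell_j^{-1}$. If axis $3$ is constant, the same bound follows directly from~\eqref{eq:section}. Hence $\Sigma\lesssim V^2\ell_1\ell_2\ell_3\le V^2\ell_3^3$. Also $(\ell_1\ell_2)^2M\le\ell_3^{4-d}$, so by~\eqref{eq:level}
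\[
\Sigma\lesssim V\sqrt s\,\ell_3^{(4-d)/2}\wedge V^2\ell_3^3 .
\]
The first term is at most $V\sqrt s\,n^{(d-4)/2}$. The geometric mean with weights $\frac6{d+2}$ and $\frac{d-4}{d+2}$ is $V^2(s/V^2)^{3/(d+2)}$. Finally, for every $d$, the sum over all of $\cB$ is at most $Ns=\sigma^2$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The arrays depending only on $x_1$ form an $n$-dimensional subspace of $\cM_V$, which gives the bound $\tau^2$.

For $\psi$, take integers $1\le m\le n$ and $1\le K\le q=\lfloor n/m\rfloor$. Divide $[qm]^d$ into cubes of side $m$, indexed by $z\in\{0,\dots,q-1\}^d$. By pigeonhole, some $K$ consecutive values of $\sum_jz_j$ account for a set $\mathcal C$ of at least $cKq^{d-1}$ cubes. Let $\phi(i)=(i\wedge(m+1-i))/m$ on $[m]$ and $\phi=0$ elsewhere. Put
\[
\beta_z(x)=h\prod_j\phi(x_j-mz_j),\qquad h=c\sigma m^{-d/2}.
\]
For any signs $\xi_z$, the mixed second differences of $\sum_{z\in\mathcal C}\xi_z\beta_z$ are at least $-4h/m^2$. They vanish unless $\sum_jx_j$ lies in a fixed interval $J$ of length $O(Km)$. Let $G:\mathbb Z\to\R$ have second difference $4h/m^2$ on $J$ and $0$ elsewhere. Then
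\[
\theta^\xi(x)=G(x_1+\dots+x_d)+\sum_{z\in\mathcal C}\xi_z\beta_z(x)
\]
is anti-Monge, and $V(\theta^\xi)\lesssim nKh/m$. The bumps are orthogonal, and $s\lesssim\|\beta_z\|^2\le s$. For small $c$, (F5) shows that the minimax risk is
\[
\gtrsim\frac{\sigma^2K}{nm^{d-1}}\qquad\text{whenever}\quad Km^{-(d+2)/2}\le\frac V{\sigma n}.
\]
We make the following choices.
\begin{itemize}
\item If $d\le4$, take $m=\lceil(\sigma n^2/V)^{2/(d+4)}\rceil$ and $K=q$.
\item If $d\ge5$ and $V\le\sigma n$, take $m=\lceil(\sigma n/V)^{2/(d+2)}\rceil$ and $K=1$.
\item If $d\ge5$ and $V>\sigma n$, take $m=1$ and $K=n\wedge\lfloor V/(\sigma n)\rfloor$.
\end{itemize}
Each gives a bound $\gtrsim\psi$. If the prescribed $m$ exceeds $n$, then $\psi\le s\le\tau^2$ and nothing more is needed. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

For an order $\pi$ and $S\subset\cB$, let $P_{\pi,S}$ project onto the span of $\theta^*$ and $\{\varphi\circ\pi^{-1}:\varphi\in S\}$. Put
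\[
W=\max_{\pi,S}\big(2\|P_{\pi,S}\,\eps\|^2-\lambda\,\#S\big)_+ .
\]
There are at most $n^{d(n+k)}$ pairs $(\pi,S)$ with $\#S=k$. By (F3) and a union bound, $\E W\lesssim\tau^2\log n$ if $C_0$ is large. Define $F_\pi(u)=\|Y-u\|^2-\|\eps\|^2+\lambda k_\pi(u)$. We have $2|\langle\eps,u-\theta^*\rangle|\le\frac12\|u-\theta^*\|^2+\lambda k_\pi(u)+W$, so for all $\pi$ and $u$,
\begin{equation}\label{eq:sandwich}
\tfrac12\|u-\theta^*\|^2-W\le F_\pi(u)\le\tfrac32\|u-\theta^*\|^2+2\lambda k_\pi(u)+W .
\end{equation}

Fix $\pi\in\cL$. There is an array $\theta'$ with $\theta'\circ\pi\in\cM_V$ and $\|\theta'-\theta^*\|=e(\pi)$. By Proposition~\ref{prop:haar}, thresholding its coefficients at $\sqrt\lambda$ gives an array $u$ with $\|u-\theta'\|^2+\lambda k_\pi(u)\le\Psi$, where $\Psi\lessapprox\tau^2+\psi$ is deterministic. Let $Q=e(\pi)^2+\Psi+W$. By~\eqref{eq:sandwich}, $F_\pi(u_\pi)\le F_\pi(u)\lesssim Q$, and hence $\|u_\pi-\theta^*\|^2\lesssim Q$. Also $\|u_\pi-\hat\theta_\pi\|^2\le\|u_\pi-\theta'\|^2\lesssim Q$. The choice~\eqref{eq:select} and the lower bound in~\eqref{eq:sandwich} now give
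\[
\tfrac12\|u_{\hat\pi}-\theta^*\|^2+\|u_{\hat\pi}-\hat\theta_{\hat\pi}\|^2\le F_\pi(u_\pi)+\|u_\pi-\hat\theta_\pi\|^2+W\lesssim Q .
\]
Apply the triangle inequality, minimize over $\pi\in\cL$, and take expectations. \qed

\subsection{Proof of Proposition~\ref{prop:cone}}

Put $T=12L+1$, so that $|w|\le T$ throughout. In Step~1, write $\hat R=H\hat X$ and $R=HX$. The rows coming from one partition contribute an orthogonal projection to $H^\top H$, namely centering within bins. There are at most $25L$ partitions, so $|\hat R-R|_\op\le t'$. Every row of $R$ lies in $\cK\cup(-\cK)$. By~\eqref{eq:narrow}, for any set $S$ of rows,
\begin{equation}\label{eq:stable}
|R_S|_F\le|R_Sw^*|\le\sqrt L\,|R_S|_\op .
\end{equation}
By construction, $|\hat R_r\cdot w|\le\ell_r$. In Step~2 we have $|Z-\hat R_S|_\op\le t'$ and $|Z-R_S|_\op\le2t'$. By Weyl's inequality, each singular value of $Z$ is at most the corresponding singular value of $R_S$.

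\paragraph{The updates.}
Suppose that Step~3 is reached, and let $\zeta=|Z|_\op\ge4|\ell_S|+Bt'$. Then $|R_S|_\op\le2\zeta$. Put $G=ZZ^\top Z$ and $G^0=R_SR_S^\top R_S$. If $R_r=\pm z_r$ with $z_r\in\cK$, then
\[
G^0_r=\pm\sum_{r'\in S}(z_r\cdot z_{r'})z_{r'}\in\cK\cup(-\cK).
\]
We have $|G|_F\ge\zeta^3$. Replacing one factor at a time and using~\eqref{eq:stable},
\[
|G-G^0|_F\le6t'|R_S|_\op|R_S|_F\le\frac{24\sqrt L}B\,|G|_F .
\]
Moreover, $|Gw|\le\zeta^2|Zw|\le\zeta^2(|\ell_S|+t'T)\le\frac12|G|_F$.

Call the added unit vector $z$ \emph{good} if $|z\cdot w|\le1$ and $z$ is within distance $\delta=48\sqrt L/B$ of $\cK$. The preceding bounds say that $\E(z\cdot w)^2\le1/4$ and $\E\operatorname{dist}(z,\cK\cup(-\cK))^2\le\delta^2/4$. By Markov's inequality and the random sign, each update is good with conditional probability at least $1/4$. So all updates are good with probability at least $4^{-T}$. We work on this event.

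A good update increases $w^*\cdot w$ by at least $1-\delta-\delta\sqrt L\ge1/2$, and increases $|w|^2$ by at most $3$. After $k$ updates, $k/2\le\sqrt{3kL}$, so $k\le12L$. The algorithm therefore stops in Step~2. At that time $w$ is within distance $\eta=T\delta$ of $\cK$.

\paragraph{The final filter.}
In each round of the last execution of Step~2, we have $|R_S|_\op\le4|\ell_S|+2Bt'$. By~\eqref{eq:stable}, the next set $S'$ satisfies
\[
|\ell_{S'}|\le\frac{|Z|_F}{16\sqrt L}\le\frac{|R_S|_\op}{16}\le\frac{|\ell_S|}4+\frac{Bt'}8 .
\]
Initially $|\ell_S|\le2^{10L}t'$. The set tested in the last round thus has $|\ell_S|\le Bt'$, and hence $|R_S|_F\le6\sqrt L\,Bt'$.

Call a row \emph{long} if $|R_r|>32L\ell_r$. If $Q$ is the set of long rows discarded in a given round, then
\[
|R_Q|_F\le\sqrt L\,(|Z_Q|_F+2t')\le16L|\ell_Q|+2\sqrt L\,t'\le\tfrac12|R_Q|_F+2\sqrt L\,t' .
\]
Summing over the rounds and including the last set, we obtain
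\begin{equation}\label{eq:long}
\sum_{r\text{ long}}|R_r|^2\lesssim L^2B^2t^2 .
\end{equation}

\paragraph{Close scores imply close points.}
Let $\pi$ be any permutation. For each $i$, let $h_i$ be the smallest width that is at least $2|v_i-v_{\pi(i)}|$. It exists because $|v_i|\le2^{L+1}tT$, and it satisfies $h_i\le4|v_i-v_{\pi(i)}|+t/\sqrt m$. For one of the two offsets, $i$ and $\pi(i)$ share a bin of width $h_i$. Let $b$ be the size of this bin.

Suppose that $D_i=|x_i-x_{\pi(i)}|>64Lh_i$. For each of the $b$ indices $k$ in the bin, $x_k$ is at distance at least $D_i/2$ from $x_i$ or from $x_{\pi(i)}$. This gives a long row of squared norm at least $D_i^2/(4b)$. As $(i,k)$ varies, each long row arises at most four times. The sum of $D_i^2$ over these $i$ is thus at most $16$ times the sum in~\eqref{eq:long}. Adding the other indices gives
\begin{equation}\label{eq:close}
|X_\pi-X|_F\le256L\,|v_\pi-v|+CLBt .
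\end{equation}

\paragraph{Sorting.}
Now let $\pi$ be the output. For $z\in\cK$ we have $w\cdot z\ge-\eta|z|\ge-\eta\,w^*\cdot z$. Hence the vectors $\alpha=Xw^*$ and $\beta=Xw+\eta\alpha$ are nondecreasing. Write $v=\beta-\eta\alpha+\xi$, where $|\xi|\le tT$. Since $v_\pi$ is nondecreasing, (F2) gives $(\beta-\beta_\pi)\cdot v_\pi\ge0$, and likewise $(\beta-\beta_\pi)\cdot\alpha\ge0$. Therefore
\[
\tfrac12|\beta_\pi-\beta|^2=(\beta_\pi-\beta)\cdot\beta_\pi\le(\beta-\beta_\pi)\cdot\xi_\pi+\eta(\beta_\pi-\beta)\cdot(\alpha_\pi-\alpha).
\]
It follows that $|\beta_\pi-\beta|\le2|\xi|+2\eta|\alpha_\pi-\alpha|$, and so
\[
|v_\pi-v|\le4tT+3\eta\sqrt L\,|X_\pi-X|_F .
\]
Our choice of $B$ ensures that $768\,\eta L^{3/2}\le1/2$. Substituting into~\eqref{eq:close} gives $|X_\pi-X|_F\lesssim LBt\lesssim L^4t$. \qed

\subsection{Proof of Theorem~\ref{thm:efficient}}

The analysis does not depend on how ties are broken, so we relabel the axes to have $\theta^*=\theta\in\cM_V$. Define the true scores $a_j(x)=a(\theta^{j,x})$, $b_j(x)=b(\theta^{j,x})$ and $r_j(x)=r(\theta^{j,x})$. They are nondecreasing in $x$. For $x<x'$, the range of $\theta^{j,x'}-\theta^{j,x}$ equals $r_j(x')-r_j(x)\le V$.

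By (F3), for $C_1$ large, the following hold together with probability at least $1-N^{-2}/2$.
\begin{itemize}
\item We have $4\|\eps\|_\infty\le\rho$.
\item The noise in each matrix $\hat X$ of Step~1 has operator norm at most $C_1\tau$.
\item For every order $\pi^0$, the contributions of $\eps$ to $\hat a_j$ and $\hat b_j$ have $L^2$ norm $\lessapprox\tau$.
\end{itemize}
For the last claim, fix $\pi^0$. Each contribution has norm at most $C\log n$ times the norm of a projection of $\eps$ onto an $n_j$-dimensional subspace. Then take a union bound over at most $n^{dn}$ orders.

\paragraph{The preliminary orders.}
Let $X$ be the noiseless version of $\hat X$ for axis $j$. Its increments lie in the cone of $(d-1)$-tuples of nondecreasing mean-zero functions. By (F1) and Lemma~\ref{lem:mono}(i), this cone is $L$-narrow with $w^*=(\omega,\dots,\omega)$. The doubly centered marginals of $\theta$ are bounded by $V$, so $|X|_\op\le2^Lt$ when $V\le\sigma N$. Also, $a_j$ equals $\sqrt{n_j}\,Xw^*$ up to an additive constant. Proposition~\ref{prop:cone} and the repetitions show that, outside a further event of probability $N^{-2}/2$, Step~2 considers some $\pi^0$ with
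\begin{equation}\label{eq:stage0}
\|a_j\circ\pi^0_j-a_j\|\lessapprox\tau\quad\text{for all }j .
\end{equation}
Fix this $\pi^0$ and the correct guess of the extreme labels.

\paragraph{The estimated scores.}
We claim that, for some numbers $c_j$ and $c_j'$,
\begin{equation}\label{eq:score-error}
\|\hat a_j-a_j-c_j\|\lessapprox\tau,\qquad\|\hat b_j-b_j-c_j'\|_1\lessapprox\tau,\qquad\|\hat r_j-r_j\|_\infty\le2\|\eps\|_\infty .
\end{equation}
The last bound is immediate. For the other two, it remains to bound the effect of $\pi^0$ on the signal. Fix $k\ne j$. For $z\in[n_k]$, let $g^z$ be $\theta^{k,\pi^0_k(z)}-\theta^{k,z}$ minus its mean. The subtracted means change the scores on axis $j$ only by constants. One of $\pm g^z$ is nondecreasing, and $A(z)=|a(g^z)|$ satisfies $\|A\|\lessapprox\tau$ by~\eqref{eq:stage0}.

Up to a constant, the $k$th term of $a_j(x)$ changes by $\avg_z\omega(z)g^z_j(x)$. By Lemma~\ref{lem:mono}(i), this function of $x$ has norm at most $\avg_z|\omega(z)|A(z)\le\|\omega\|\|A\|\lessapprox\tau$.

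For the term of $b_j(x)$ that involves axes $k$ and $l$, reorder these axes one at a time. Up to a constant, reordering axis $k$ changes the term by $\avg_{z,y}\Omega'(z,y)g^z_{jl}(x,y)$, where $\Omega'$ is $\Omega$ with its argument $y$ possibly permuted. Lemma~\ref{lem:mono}(ii), applied to the bivariate array $\pm g^z_{jl}$, gives
\[
|g^z_{jl}(x,y)|\lesssim\frac{A(z)}{p(x)\sqrt{p(y)}} .
\]
By Cauchy--Schwarz, the change is at most $C\|\Omega\|\|A\|\|p^{-1/2}\|/p(x)\lessapprox\tau/p(x)$ in absolute value. Its $L^1$ norm is thus $\lessapprox\tau$. Axis $l$ is handled in the same way, and~\eqref{eq:score-error} follows.

\paragraph{The assignment.}
Suppose that $\hat f=f+c+\xi$ with $f$ nondecreasing and $c$ constant. For $1\le q\le\infty$, (F2) gives $\|\hat f^\uparrow-f-c\|_q\le\|\xi\|_q$. So, for every permutation $\pi_j$,
\begin{equation}\label{eq:rearrange}
\Big|\,\|\hat f\circ\pi_j-\hat f^\uparrow\|_q-\|f\circ\pi_j-f\|_q\Big|\le2\|\xi\|_q .
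\end{equation}
By~\eqref{eq:score-error} and~\eqref{eq:rearrange}, the identity is feasible in Step 2(b) and has cost $\lessapprox\tau^2$. Applying~\eqref{eq:rearrange} to the optimal $\pi_j$, we obtain
\begin{equation}\label{eq:three}
\|a_j\circ\pi_j-a_j\|\lessapprox\tau,\qquad\|b_j\circ\pi_j-b_j\|_1\lessapprox\tau,\qquad\|r_j\circ\pi_j-r_j\|_\infty\le U:=V\wedge2\rho .
\end{equation}

\paragraph{From scores to arrays.}
Let $g^{j,x}$ be $\theta^{j,\pi_j(x)}-\theta^{j,x}$ minus its mean. Permute the axes one at a time. The subtracted means form an additive array, so
\begin{equation}\label{eq:telescope}
e(\pi)^2\le d\sum_j\avg_x\|g^{j,x}\|^2 .
\end{equation}
For $d=2$, Lemma~\ref{lem:mono}(i) and~\eqref{eq:three} give $e(\pi)^2\lessapprox\tau^2=\chi$. For $d\ge3$, Lemma~\ref{lem:mono}(iii) and~\eqref{eq:three} give
\[
e(\pi)^2\lessapprox\delta^{2-d}\tau^2+\delta U\tau .
\]
Choosing $\delta=(\tau/U)^{1/(d-1)}$ yields $e(\pi)^2\lessapprox\chi$, which is the first assertion.

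\paragraph{The risk bound.}
For every $V$ and every outcome, the list contains an order computed with the correct extreme labels. By~\eqref{eq:rearrange}, its arrays $g^{j,x}$ have range at most $\rho+4\|\eps\|_\infty$. Hence $\min_\cL e(\pi)\lesssim\rho+\|\eps\|_\infty$ always, by~\eqref{eq:telescope}. If $V\le\sigma N$, Cauchy--Schwarz shows that the exceptional event contributes $O(s\log n)$ to $\E\min_\cL e(\pi)^2$. If $V>\sigma N$, then $\psi=\sigma^2$ and $\E\min_\cL e(\pi)^2\lesssim\sigma^2\log n$. In both cases Theorem~\ref{thm:minimax} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}

Rescale so that $\sigma=1$. Then $\tau=n^{(1-d)/2}$ and $\chi=(V\wedge1)^{(d-2)/(d-1)}n^{-d/2}$. We may take $\delta<1$. If $V<\tau$, then $\chi\le\tau^2$ and Theorem~\ref{thm:lower} applies. Suppose therefore that, for infinitely many $n$, we have $V\ge\tau$ and the maximal risk of $\tilde\theta$ is below $n^{-\delta}\chi$. Put
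\[
\eta=\frac\delta{4d},\qquad k=\lfloor n^{1/2-\eta}\rfloor,\qquad D=n^\eta(V\wedge1)^{-1/(d-1)} .
\]
Then $n^\eta\le D\le n^{1/2+\eta}$. We construct a test between $G_d(dn)$ and $G_d(dn,dk)$ whose errors tend to zero along these $n$.

\paragraph{Gaussianization.}
Split the vertices into $d$ parts of size $n$, and keep the $n^d$ hyperedge indicators with one vertex in each part. Under the alternative, the clique meets the parts in sets $K_j$. With probability tending to one, all their sizes lie in $[k/2,2k]$.

Let $\phi$ be the standard normal density, $\mu=c/\sqrt{\log n}$ and $\Lambda(x)=e^{\mu x-\mu^2/2}$. Let $I=\{|x|\le C\sqrt{\log n}\}$. Choose $C$ large, and then $c$ small enough that $\Lambda\le2$ on $I$. Independently replace each $1$ by a draw from the density proportional to $\phi\Lambda\bone_I$, and each $0$ by a draw from the density proportional to $\phi(2-\Lambda)\bone_I$. Up to total variation $O(n^{-d-1})$, a forced $1$ becomes $\cN(\mu,1)$ and a fair bit becomes $\cN(0,1)$. Up to total variation $o(1)$, the resulting array is thus
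\[
G=Z\quad\text{under the null},\qquad G=\mu\,\bone_{K_1}\otimes\dots\otimes\bone_{K_d}+Z\quad\text{under the alternative},
\]
where $Z$ is standard Gaussian.

\paragraph{Spreading the clique.}
Draw $n\times n$ matrices $A_1,\dots,A_d$ with independent Bernoulli$(D/n)$ entries. Let $P$ project $\R^n$ onto the constants, and write $P^\perp=\mathrm{Id}-P$. The projection onto $\cA^\perp$ is
\[
\Pi=\sum_{T\subset[d],\ \#T\ge2}\ \bigotimes_{j\in T}P^\perp\otimes\bigotimes_{j\notin T}P .
\]
Let $H=\Pi(A_1\otimes\dots\otimes A_d)$. Each summand contains at least two factors $P^\perp A_j=P^\perp(A_j-\E A_j)$. By (F4), with probability tending to one, $|H|_\op\le\Gamma:=CD^{d-1}\log n$. If this fails, the test answers arbitrarily. Otherwise, using an independent standard Gaussian array $Z'$, form
\[
Y=\Gamma^{-1}HG+(\mathrm{Id}-\Gamma^{-2}HH^\top)^{1/2}Z' .
\]
Conditionally on the $A_j$ and $K_j$, this is $\theta^*$ plus standard Gaussian noise. Under the null $\theta^*=0$. Under the alternative,
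\[
\theta^*=\frac\mu\Gamma\,\Pi(u_1\otimes\dots\otimes u_d),\qquad u_j=A_j\bone_{K_j}.
\]

\paragraph{The planted array.}
The entries of $u_j$ are independent binomials with mean of order $Dk/n\le1$, and $Dk\to\infty$. With probability tending to one, therefore, $\max u_j\le\log n$, a fraction $\gtrsim1$ of the entries vanish, and a fraction $\gtrsim Dk/n$ are at least $1$. In particular $\|P^\perp u_j\|^2\gtrsim Dk/n$.

A product of nonnegative nondecreasing functions of separate coordinates is anti-Monge, and $\Pi$ only subtracts an additive array. Sorting the $u_j$ thus makes $\theta^*$ anti-Monge. Its variation is at most $\mu(\log n)^d/\Gamma\le V$ for large $n$, so $\theta^*\in\bar\cM_V$. Keeping only the orthogonal component $T=[d]$, we find
\[
\|\theta^*\|^2\gtrsim\frac{\mu^2}{\Gamma^2}\Big(\frac{Dk}n\Big)^d\gtrsim\frac{\chi\,n^{-(2d-2)\eta}}{\log^3n}.
\]
Thus $\|\theta^*\|^2\ge n^{-\delta/2}\chi$ for large $n$.

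Reject the null when $\|\tilde\theta(Y)\|^2>n^{-\delta/2}\chi/4$. Under either hypothesis, an error requires $\|\tilde\theta-\theta^*\|^2\ge n^{-\delta/2}\chi/4$. By Markov's inequality, each error probability is at most $4n^{-\delta/2}+o(1)$. This contradicts $\mathrm{HPC}_d$. \qed

\subsection{Proof of Corollary~\ref{cor:window}}

The first assertion combines Theorems~\ref{thm:lower}, \ref{thm:efficient} and~\ref{thm:hard}. If $\gamma\le1$, then $\chi\le\tau^2$ and there is no gap. If $1<\gamma\le d$, then $V\le\sigma$ and
\[
\frac{\tau^2}{V^2}=n^{1-\gamma},\qquad\frac\chi{V^2}=n^{(1-\gamma)\frac d{2d-2}},\qquad\frac\psi{V^2}=n^{-\kappa\gamma},\qquad\text{where }\kappa=\frac4{d+4}\wedge\frac3{d+2}.
\]
Here $\chi$ exceeds $\tau^2$ by a power of $n$. It exceeds $\psi$ by a power of $n$ exactly when $\gamma\,(d-2\kappa(d-1))<d$.

For $d\ge4$ this condition reads $\gamma<\gamma_d$, and $\gamma_d\le d$. For $\gamma>d$, the ratio $\chi/\sigma^2$ is constant in $\gamma$ while $\psi/\sigma^2$ is nondecreasing, so no gap reappears.

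For $d=3$ the condition holds throughout $1<\gamma\le3$. For $\gamma>3$ we have $\chi=\sigma^2n^{-3/2}$, $\tau^2=\sigma^2n^{-2}$ and $\psi=\sigma^2(1\wedge n^{3\gamma/7-3})$. The gap therefore persists exactly while $\gamma<7/2$. \qed

\appendix
\section{Existing results}\label{sec:existing}

\begin{itemize}
\item[(F1)] \emph{Harris's inequality}~\cite{Har}. If $f$ and $g$ are coordinatewise nondecreasing on a finite grid, then $\avg(fg)\ge\avg f\cdot\avg g$.

\item[(F2)] \emph{Rearrangement}~\cite{MOA}. If $f$ and $g$ are nondecreasing sequences, then $\langle f\circ\pi,g\rangle\le\langle f,g\rangle$ for every permutation $\pi$. For arbitrary sequences and $1\le q\le\infty$, we have $\|f^\uparrow-g^\uparrow\|_q\le\|f-g\|_q$.

\item[(F3)] \emph{Sub-Gaussian bounds.} The following are obtained from~\eqref{eq:subg} by the usual union bounds over nets~\cite[Chapter~4]{Ver}. Each holds with probability at least $1-e^{-x}$, for any $x>0$.
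\begin{itemize}
\item We have $\|\eps\|_\infty^2\le C\sigma^2(\log N+x)$.
\item The projection of $\eps$ onto a fixed $k$-dimensional subspace has squared norm at most $Cs(k+x)$.
\item If an $m\times q$ random matrix $E$ has $u^\top Ev$ sub-Gaussian with variance proxy $s$ for all unit vectors $u,v$, then $|E|_\op^2\le Cs(m+q+x)$.
\end{itemize}

\item[(F4)] \emph{Bernoulli matrices.} Let $A$ be $n\times n$ with independent Bernoulli$(D/n)$ entries, where $D/\log n\to\infty$. With probability tending to one, $|A|_\op\le2D$ and $|A-\E A|_\op\le C\sqrt{D\log n}$. These follow from Chernoff bounds for the row and column sums and from the matrix Bernstein inequality~\cite[Section~5.4]{Ver}.

\item[(F5)] \emph{Assouad's lemma}~\cite[Section~2.7]{Tsy}. In the Gaussian model, let $\beta_1,\dots,\beta_k$ be orthogonal arrays with $\|\beta_i\|^2\le s$. For any $\theta_0$, the minimax risk over $\{\theta_0+\sum_i\xi_i\beta_i:\xi\in\{\pm1\}^k\}$ is at least $c\sum_i\|\beta_i\|^2$.
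\end{itemize}

\end{document}
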